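\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\arb}{{\rm Arb}}
\newcommand{\dens}[1]{\widetilde{\nabla}^{\rm m}_{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Many Colours in Cycles from one Vertex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized $p$-arboricity $\arb_p(G)$ of a multigraph $G$ is the least number of edge colours with which one can put $\min(|C|,p+1)$ distinct colours on each cycle $C$. Ne\v set\v ril, Ossona de Mendez and Zhu proved that it is polynomially equivalent to the largest density $D$ of a multigraph having a $\leq(p-1)$-subdivision in $G$. We give a short self-contained proof of their theorem, in which the vertices are ordered greedily and the edges are then coloured greedily. It yields the explicit bounds $D^{1/p}\leq\arb_p(G)\leq 2(8p)^pD^{2p-1}+1$.
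\end{abstract}

\begin{keyword}
multigraph \sep colouring \sep arboricity \sep shallow topological minor
\MSC 05C15
\end{keyword}
\end{frontmatter}

\section{Introduction}
What can prevent us from colouring the edges of a multigraph with few colours while keeping many colours on each cycle? When two colours per cycle are enough, the answer is classical: by the theorem of Nash-Williams \cite{NW}, the only obstruction is a dense subgraph. Ne\v set\v ril, Ossona de Mendez and Zhu \cite{NOZ} showed that when more colours are wanted, the only obstruction is a shallow subdivision of a dense multigraph. The purpose of this paper is to give a simple proof of their result, which we now state.

Multigraphs are finite and loopless, and two parallel edges form a cycle of length $2$. We write $|G|$ and $\|G\|$ for the numbers of vertices and of edges of $G$. Throughout, $p$ is a positive integer. The {\em generalized $p$-arboricity} $\arb_p(G)$ is the least number of colours in an edge colouring of $G$ under which each cycle $\gamma$ has at least $\min(|\gamma|,p+1)$ colours. A {\em $\leq k$-subdivision} of a multigraph $H$ arises by replacing the edges of $H$ by internally disjoint paths of length at most $k+1$, called {\em branches}. For a half-integer $r\geq 0$, put
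$$
\dens{r}(G)=\max\left\{\frac{\|H\|}{|H|}:\ G\text{ contains a $\leq 2r$-subdivision of the multigraph }H\right\}.
$$
The main theorem of \cite{NOZ} asserts that for each $p$ there is a polynomial $P_p$ such that all multigraphs $G$ satisfy
\begin{equation}
\label{eq:main}
\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr)^{1/p}\leq\arb_p(G)\leq P_p\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr).
\end{equation}

The difficulty lies in the upper bound. Its proof in \cite{NOZ}, the only one we know of, takes seven lemmas. It builds a sequence of auxiliary directed multigraphs (a fraternal completion), embeds their subdivisions into blow-ups of $G$, and estimates the densities of the shallow topological minors of these blow-ups. The polynomial $P_p$ comes out of a recursion and is not computed. Later work \cite{BCGM} gives explicit bounds for special classes of graphs of large girth.

We shall derive the upper bound (Theorem~\ref{thm:main}) from two elementary lemmas about paths in $G$ itself, with
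$$P_p(X)=2(8p)^pX^{2p-1}+1.$$
No outside result is used.

Section~\ref{sec:paths} defines the paths we work with and relates them to earlier work on vertex orders. In Section~\ref{sec:bounds} we prove \eqref{eq:main}, leaving the construction of the order to Section~\ref{sec:order}. Section~\ref{sec:list} records a list version.

\section{Vertex Orders and Rising Paths}
\label{sec:paths}

A {\em short path} is a path of $G$ with at least $1$ and at most $p$ edges, traversed in a specified direction. Thus reversing a short path, or replacing one of its edges by a parallel edge, gives a different short path.

\begin{definition}
For $S\subseteq V(G)$, an {\em $S$-path} is a short path with both ends in $S$ and no interior vertex in $S$. Given a partial order on $V(G)$, a {\em rising path} is a short path whose last vertex is greater than all its other vertices.
\end{definition}

Notice that a rising path need not be monotone. For a linear order, and up to reversing that order, rising paths are the paths by which Kierstead and Yang \cite{KY} define the weak colouring numbers (see \cite{Sie} for a survey). Zhu \cite{Zhu} bounded these numbers in terms of shallow minors, and Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos \cite{GKRSS} in terms of shallow topological minors of depth $p-1$. Those bounds count the ends of rising paths in a simple graph. Here we have to count the paths themselves, in a multigraph, and only depth $(p-1)/2$ is available.

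We borrow three ideas from that theory: cutting a path at its successive records \cite{KY}, building an order by repeatedly removing a vertex with few connections to the remaining ones \cite{Zhu,Dvo}, and applying the density hypothesis to a maximal family of internally disjoint paths \cite{GKRSS}. The lower bound and the use of a conflict graph on the edges come from \cite{NOZ}. What shortens the proof is a weighting of the paths under which one averaging argument handles all lengths at once, together with the observation that a rising path can be grown along a cycle one edge at a time.

\section{Lower and Upper Bounds on $\arb_p(G)$}
\label{sec:bounds}

From now on $G$ has at least one edge, and we put
$$D=\dens{\frac{p-1}{2}}(G)\geq\tfrac12 .$$
For completeness we begin with the lower bound, following the argument of \cite{NOZ}.

\begin{lemma}
\label{lem:lower}
We have $D\leq\arb_p(G)^p$.
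\end{lemma}
\begin{proof}
Fix a colouring witnessing $\arb_p(G)=N$, and let $G$ contain a $\leq(p-1)$-subdivision of $H$. Label each edge of $H$ by the set of colours on its branch. Every label is the set of entries of a $p$-tuple of colours, so there are at most $N^p$ labels. If all the edges of some cycle of $H$ had the same label $X$, the corresponding cycle of $G$ would have length at least $2|X|$ but only $|X|\leq p$ colours, which is impossible. So $H$ is a union of at most $N^p$ forests, and $\|H\|\leq N^p|H|$.
\end{proof}

For the upper bound, we first turn an order with few rising paths into a colouring. A subgraph is {\em rainbow} if its edges have distinct colours.

\begin{lemma}
\label{lem:colour}
If $V(G)$ has a linear order in which at most $K$ rising paths start at each vertex, then $\arb_p(G)\leq 4pK+1$.
\end{lemma}
\begin{proof}
Say that an edge $e$ {\em sees} an edge $f\neq e$ if $f$ lies on a rising path starting at an end of $e$. Two edges are {\em in conflict} if one of them sees the other. Each edge sees at most $2pK$ edges, so every non-empty set of edges has a member in conflict with at most $4pK$ of the others. Hence we can colour the edges greedily with at most $4pK+1$ colours so that edges in conflict get distinct colours.

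Let $\gamma$ be a cycle, and let $P$ be a longest rainbow rising path contained in $\gamma$. Such a path exists, since any edge traversed towards its greater end is one. Let $P$ go from $u$ to $v$, and let $e=uw$ be the edge of $\gamma$ at $u$ which is not in $P$. As $e$ sees every edge of $P$, the subgraph $P+e$ is rainbow.

If $w=v$, then $\gamma=P+e$ has $|\gamma|$ colours. Otherwise $P+e$ is a path, and its greatest vertex is one of its ends $v$ and $w$. If it had at most $p$ edges then, traversed towards that end, it would be a rainbow rising path longer than $P$. So it has $p+1$ edges, and $\gamma$ has at least $p+1$ colours.
\end{proof}

The order is supplied by the following lemma, proved in the next section.

\begin{lemma}
\label{lem:order}
There is a linear order of $V(G)$ in which at most $(8pD^2)^p/(2pD)$ rising paths start at each vertex.
\end{lemma}

We can now conclude.

\begin{theorem}
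\label{thm:main}
For every positive integer $p$ and every multigraph $G$,
$$
\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr)^{1/p}\leq\arb_p(G)\leq 2(8p)^p\Bigl(\dens{\frac{p-1}{2}}(G)\Bigr)^{2p-1}+1.
$$
\end{theorem}
\begin{proof}
This is trivial if $G$ has no edge. Otherwise the first inequality is Lemma~\ref{lem:lower}, and the second is Lemma~\ref{lem:colour} applied to the order of Lemma~\ref{lem:order}.
\end{proof}

\section{Proof of Lemma~\ref{lem:order}}
\label{sec:order}

Put
$$\eps=\frac{1}{4pD}\qquad\text{and}\qquad x=2p\eps^2=\frac{1}{8pD^2}.$$
Both numbers are at most $1/2$. Give a short path with $\ell$ edges the {\em weight} $x^\ell$, so that weights multiply when paths are concatenated.

We choose the vertices $v_1,\dots,v_n$ of $G$ one after the other, in such a way that, with $S_i=V(G)\setminus\{v_1,\dots,v_{i-1}\}$,
\begin{equation}
\label{eq:step}
\text{the $S_i$-paths starting at $v_i$ have total weight at most $\eps$.}
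\end{equation}
Suppose that $v_1,\dots,v_k$ have been chosen, where $0\leq k\leq n$, and let $S=S_{k+1}$ be the set of remaining vertices. Order $V(G)$ partially by putting $v_1<\dots<v_k$ below all the vertices of $S$, and leaving the latter pairwise incomparable.

\medskip
\noindent{\em The weight of the rising paths.}
Call the paths in \eqref{eq:step}, for $i\leq k$, {\em steps}. A rising path starts at some $v_i$ with $i\leq k$. Its segment up to the first vertex greater than $v_i$ is a step, and the rest, if any edge is left, is again a rising path. So every rising path is a concatenation of steps. By \eqref{eq:step}, the concatenations of $j$ steps starting at a given vertex have total weight at most $\eps^j$. Since $\eps+\eps^2+\cdots\leq2\eps$,
\begin{equation}
\label{eq:rising}
\text{the rising paths starting at any one vertex have total weight at most $2\eps$.}
\end{equation}

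If $k=n$ we are done: the order is linear and each rising path has weight at least $x^p$, so at most $2\eps x^{-p}=(8pD^2)^p/(2pD)$ of them start at each vertex.

\medskip
\noindent{\em The choice of the next vertex.}
Assume $k<n$. An $S$-path through a vertex $u\notin S$ is the reverse of a rising path starting at $u$, followed by another rising path starting at $u$. By \eqref{eq:rising}, the $S$-paths through $u$ therefore have total weight at most $4\eps^2$.

Say that two $S$-paths {\em meet} if they share an edge or an interior vertex, and let $\mathcal F$ be a maximal family of $S$-paths no two of which meet. Its members are the branches of a $\leq(p-1)$-subdivision of a multigraph with vertex set $S$, so $|\mathcal F|\leq D|S|$.

For each $Q\in\mathcal F$, the $S$-paths meeting $Q$ have total weight at most $4p\eps^2$. Indeed, if $Q$ is a single edge, they are $Q$ and its reverse, of total weight $2x=4p\eps^2$. Otherwise each of them passes through one of the at most $p-1$ interior vertices of $Q$.

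By maximality, every $S$-path meets a member of $\mathcal F$ (possibly itself). Hence the total weight of all $S$-paths is at most
$$D|S|\cdot4p\eps^2=\eps|S|.$$
So for some vertex of $S$, the $S$-paths starting there have total weight at most $\eps$. We take this vertex as $v_{k+1}$, and \eqref{eq:step} holds for $i=k+1$.
\qed

\section{The List Version}
\label{sec:list}

The greedy colouring in Lemma~\ref{lem:colour} works equally well when each edge has its own list of colours, and the edges found on a cycle are consecutive. Thus the same proof gives slightly more.

\begin{proposition}
If each edge of $G$ has a list of more than $2(8p)^pD^{2p-1}$ colours, then the edges can be coloured from their lists so that every cycle is rainbow or contains a rainbow path with $p+1$ edges.
\end{proposition}

We have not tried to optimize the exponent.

\begin{problem}
What is the least degree of a polynomial $P_p$ for which \eqref{eq:main} holds for all multigraphs?
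\end{problem}

\end{document}
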